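\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\nr}{{\rm nr}}
\newcommand{\dec}{{\rm dec}}
\newcommand{\Hnr}{H^3_{\rm nr}(\C(G),\Q/\Z)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}

\title{Degree Three Unramified Cohomology\\ for Nilpotent Groups of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, let $\C(G)$ be the field of invariants of the regular representation. The group $\Hnr$ vanishes if $\C(G)$ is stably rational. For certain $p$-groups of class two and exponent $p$, Peyre described a subgroup of it by multilinear algebra. We determine the whole group, for every nilpotent group of class two and odd order. It is the direct sum of an integral version of Peyre's group and a group of quadratic relations among the commutator forms of $G$. As applications, we show that $\Hnr=0$ when $[G,G]$ is cyclic, in particular for all extraspecial groups of odd order. We also show that $p^6$ is the least order of a $p$-group of class two, $p$ odd, with $\Br_\nr(\C(G))=0$ and $\Hnr\ne0$.
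\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification}. 14E08, 12G05, 20J06.\\
\textit{Keywords and phrases}. Noether's problem, unramified cohomology, $p$-groups.}

\section{Introduction}

A finite group $G$ permutes the variables of $\C(x_g:g\in G)$ by left translation. We write $\C(G)$ for the fixed field. Noether's problem over $\C$ is to decide whether $\C(G)$ is rational, that is, purely transcendental over $\C$. One may also ask whether it is stably rational, that is, rational after adjoining finitely many variables.

The standard obstructions are the unramified cohomology groups $H^d_\nr(\C(G),\Q/\Z)$ of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}, which vanish for $d>0$ if $\C(G)$ is stably rational. For $d=2$ this is the unramified Brauer group $\Br_\nr(\C(G))$, which Saltman \cite{Sa} used to give the first counter-examples over $\C$. His groups are nilpotent of class two. For such groups Bogomolov \cite[Section 5]{Bo} reduced the computation of $\Br_\nr(\C(G))$ to linear algebra: it is dual to the kernel of the commutator map modulo its decomposable bivectors.

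For $d=3$, Peyre \cite{Pe2} gave a description in terms of the cohomology of $G$ and its subgroups (Theorem \ref{peyre} below). The counterpart of Bogomolov's formula, however, was only a lower bound. Its notation is recalled before Theorem \ref{elem}.

\begin{theorem}[{Peyre \cite[Theorem 2]{Pe2}}]\label{t11}
Let $p$ be odd, and let $G$ be a $p$-group of exponent $p$ with $Z(G)=[G,G]$. Then $\Br_\nr(\C(G))\simeq \bar K^2_{\max}/\bar K^2$, and $\bar K^3_{\max}/\bar K^3$ embeds in $\Hnr$.
\end{theorem}

Peyre deduced that degree three can detect non-rationality when degree two does not, using a group of order $p^{12}$. The same lower bound later produced smaller groups.

\begin{theorem}[{Hoshi, Kang and Yamasaki \cite[Theorem 1.4]{HKY1}}]\label{t12}
For each odd prime $p$, some group $G$ of class two and order $p^9$ has $\Br_\nr(\C(G))=0$ and $\Hnr\neq0$.
\end{theorem}

A lower bound cannot prove vanishing, and it says nothing when it is zero. Thus \cite[Section 3]{HKY1} leaves open whether $\bar K^3_{\max}/\bar K^3=\Hnr$ for extraspecial groups, and whether $\Hnr$ vanishes for two groups of order $p^7$. Later the same authors used a computer to find groups of order $p^5$, for $p=3,5,7$, with $\Br_\nr=0$ and $H^3_\nr\ne0$ \cite{HKY2}. Those groups have class at least three. For related work on the stable cohomology of extraspecial groups, see \cite{BBP}.

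We give an exact formula, with no assumption on the exponent or the center.

\begin{theorem}\label{main}
Let $G$ be a nilpotent group of odd order and class at most two. Then
\[
\Hnr\simeq K^3_{\max}/K^3\ \oplus\ R/R_\dec ,
\]
where $K^3\subset K^3_{\max}$ and $R_\dec\subset R$ are the lattices attached to the commutator map of $G$ in Definitions \ref{d1} and \ref{d2}.
\end{theorem}

The first summand is a version of Peyre's group over $\Z$. Even in exponent $p$ it can be larger than $\bar K^3_{\max}/\bar K^3$. The second summand has no counterpart in Theorem \ref{t11}. It resembles the description of degree three invariants of algebraic groups by quadratic forms modulo second Chern classes \cite{GMS}.

\begin{theorem}\label{apps}
Let $p$ be an odd prime and $G$ a $p$-group of class two.

$(1)$ If $[G,G]$ is cyclic, for instance if $G$ is extraspecial, then $\Hnr=0$.

$(2)$ Suppose that $G$ is generated by three elements and $[G,G]\simeq\bigoplus_{i=1}^3\Z/p^{a_i}$ with $a_1\ge a_2\ge a_3\ge0$. Then $\Hnr\simeq\Z/p^h$, where
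\[
h=\max\{0,\lceil (a_2+a_3-a_1)/2\rceil\}.
\]

$(3)$ If $|G|\le p^5$, then $\Hnr=0$. There are groups $G$ of order $p^6$, class two and exponent $p$ with $\Br_\nr(\C(G))=0$ and $\Hnr\ne0$.
\end{theorem}

So $p^6$ is the optimal order in Theorem \ref{t12}. Section 2 contains the proof of Theorem \ref{main} and of parts (1) and (2) of Theorem \ref{apps}. In Section 3 we classify the examples of order $p^6$, prove part (3), and compute $\Hnr$ for the two groups of order $p^7$ in \cite{HKY1}. We do not treat groups of even order, and we do not decide whether $\C(G)$ is rational for extraspecial $G$.

\section{Main results}

Let $G$ be a nilpotent group of odd order and class at most two. Put $V=[G,G]$ and $U=G/V$, both written additively. Choose a free abelian group $F$ of finite rank and a surjection $F\to U$, with kernel $L$. The commutator induces a surjection $\gamma:\wedge^2F\to V$.

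For a full lattice $X\subset\wedge^dF_\Q$, let $X^*\subset\wedge^dF_\Q^*$ be the lattice of forms taking integral values on $X$. Contraction with a vector or covector $u$ is denoted by $\iota_u$.

\begin{defn}\label{d1}
Put $S^2=\ker\gamma$, and $F_u=\{u'\in F:u\wedge u'\in S^2\}$ for $u\in F$. Define
\begin{gather*}
S^3=\{w\in\wedge^3F:\iota_fw\in S^2\text{ for all }f\in F^*\},\qquad
S^3_\dec=\sum_{u\in F}u\wedge(S^2\cap\wedge^2F_u),\\
K^2=(S^2)^*,\qquad K^3=(S^3)^*=F^*\wedge K^2,\qquad K^3_{\max}=(S^3_\dec)^*.
\end{gather*}
\end{defn}

The identity $\iota_f(u\wedge w)=f(u)w-u\wedge\iota_fw$ shows that $S^3_\dec\subset S^3$. We have $L\wedge F\subset S^2$, so $L\subset F_u$ for all $u$, and $L\wedge S^2\subset S^3_\dec$. Hence $K^3_{\max}/K^3$ is killed by $|U|^2$.

\begin{defn}\label{d2}
Let $m:\Sym^2K^2\to\wedge^4F^*_\Q$ be given by $m(\beta\beta')=\beta\wedge\beta'$. For $w\in S^2$, let $D_w:\Sym^2K^2\to K^2$ be given by $D_w(\beta\beta')=\beta(w)\beta'+\beta'(w)\beta$. Define
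\[
R=\{Q\in\Sym^2K^2: m(Q)\in\wedge^4F^*\text{ and }D_wQ\in\wedge^2F^*\text{ for all }w\in S^2\}.
\]
Let $R_\dec$ be generated by the elements $[F:W]\,\beta\beta'$, where $W\subset F$ has finite index and $\beta,\beta'\in K^2$ are both integral on $\wedge^2W$.
\end{defn}

Replacing $W$ by $W+L$, we see that it suffices to use subgroups $W\supset L$. The inclusion $R_\dec\subset R$ will follow from Step 3 of the proof of Theorem \ref{main}. Taking $W=L$ shows that $R/R_\dec$ is killed by $|U|$.

We now recall Peyre's description. Cohomology of spaces has integral coefficients unless stated otherwise. Let $g$ be an element of a Lie group $\Gamma$, and let $D$ be a closed subgroup centralizing $g$. The homomorphism $\Z\times D\to\Gamma$, $(k,d)\mapsto g^kd$, induces a map $S^1\times BD\to B\Gamma$. Pulling back and integrating over $S^1$ gives the residue
\[
\partial_g:H^i(B\Gamma)\to H^{i-1}(BD).
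\]
For compact $\Gamma$, let $H^4_\nr(\Gamma)\subset H^4(B\Gamma)$ be the intersection of the kernels of all $\partial_g$, with $D$ the full centralizer of $g$. Let $\Ch(\Gamma)\subset H^4(B\Gamma)$ be generated by the transfers $\tr_H^\Gamma(c_1(\chi)c_1(\chi'))$, where $H$ is an open subgroup and $\chi,\chi'$ are characters of $H$. Under the identification $H^i(G,\Q/\Z)=H^{i+1}(BG)$, the odd order case of Peyre's theorem reads as follows.

\begin{theorem}[{Peyre \cite[Theorem 1]{Pe2}}]\label{peyre}
For a finite group $G$ of odd order, $\Ch(G)\subset H^4_\nr(G)$ and $\Hnr\simeq H^4_\nr(G)/\Ch(G)$.
\end{theorem}

To evaluate this quotient, we first enlarge $V$ to a torus, in the spirit of the invariance of Noether's problem under isoclinism \cite{BB}. We then replace $U$ by $F$, which removes all torsion from the cohomology.

Let $T=(\wedge^2F_\R)/S^2$. This compact torus contains $V=\wedge^2F/S^2$ and has character group $K^2$. The torus $T'=T/V$ has character group $\wedge^2F^*$. Let $N$ be the set $F\times T$ with the group law
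\[
(u,t)(u',t')=\bigl(u+u',\,t+t'+\tfrac12\gamma(u\wedge u')\bigr),
\]
where the division by $2$ is performed in $V$. The subgroup $L=L\times\{0\}$ is central. Put $\Gamma=N/L$.

Both $\Gamma$ and the central product of $G$ and $T$ over $V$ are central extensions of $U$ by $T$, and they have the same commutator map. As $T$ is divisible, these extensions are isomorphic. So we regard $G$ as a normal subgroup of $\Gamma$, with $GT=\Gamma$ and $G\cap T=V$.

For $L\subset W\subset F$, put
\[
N_W=W\times T\subset N,\qquad \Gamma_W=N_W/L,\qquad G_W=G\cap\Gamma_W.
\]
The $\Gamma_W$ are the open subgroups of $\Gamma$. The centralizer of the image of $(u,t)$ in $\Gamma$ is $\Gamma_{F_u}$.

\begin{lemma}\label{descent}
Restriction induces an isomorphism
\[
H^4_\nr(\Gamma)/\Ch(\Gamma)\simeq H^4_\nr(G)/\Ch(G).
\]
\end{lemma}

\begin{proof}
Step 1. Write $\Lambda$ for the character group of $T'=\Gamma_W/G_W$. The principal $T'$-bundle $BG_W\to B\Gamma_W$ has a Serre spectral sequence
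\[
E_2^{i,j}=H^i(B\Gamma_W)\otimes\wedge^j\Lambda\ \Rightarrow\ H^{i+j}(BG_W).
\]
Here $d_2$ is the Koszul differential of $c_1:\Lambda\to H^2(B\Gamma_W)$. Restricting to $T$ shows that $\Sym^*\Lambda\to H^*(B\Gamma_W)$ is injective. Hence $E_3^{0,j}=0$ for $j>0$. Also $E_2^{1,j}=0$, because $\Gamma_W$ has finitely many components.

It follows that $H^3(B\Gamma_W)\to H^3(BG_W)$ is injective. It also follows that the kernel of $H^4(B\Gamma)\to H^4(BG)$ is $c_1(\Lambda)\cdot H^2(B\Gamma)$. Since $H^2(B\Gamma)$ is the character group of $\Gamma$, this kernel lies in $\Ch(\Gamma)$.

\medskip
Step 2. We show that every $a\in H^4_\nr(G)$ comes from $H^4(B\Gamma)$. Take $W=F$. A loop $v\in\pi_1(T')$ acts on $BG$ over $B\Gamma$, and so defines an operator $\delta_v$ of degree $-1$ on the spectral sequence. On $E_2$ it is contraction with $v$, up to sign. On $H^*(BG)$ it is the residue at the image of $v$ in the central subgroup $V$. Thus $\delta_va=0$ for all $v$.

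By Step 1, $a$ has filtration at least $2$. We have $H^2(B\Gamma)=\Lambda\oplus\widehat U$, where $\widehat U$ is the character group of $U$, and $E_\infty^{2,0}=\widehat U$. Represent the class of $a$ in $E^{2,2}_\infty$ by
\[
z_1+z_2\in(\Lambda\otimes\wedge^2\Lambda)\oplus(\widehat U\otimes\wedge^2\Lambda).
\]
The equations $\delta_v\delta_{v'}a=0$ give $z_2=0$. Then $z_1$ is a cycle in the Koszul complex $\Sym^*\Lambda\otimes\wedge^*\Lambda$, and hence a boundary. So $a$ has filtration at least $3$.

Represent its class in $E_\infty^{3,1}$ by $z\in H^3(B\Gamma)\otimes\Lambda$. Every contraction of $z$ vanishes in $H^3(BG)$, and so in $H^3(B\Gamma)$ by Step 1. Thus $z=0$, and $a$ comes from $B\Gamma$.

\medskip
Step 3. Since $T$ is connected and central, the residue $\partial_g$ for $\Gamma$ depends only on the coset $gT$. Each such coset meets $G$. By the injectivity on $H^3$ in Step 1, $H^4_\nr(\Gamma)$ is therefore the inverse image of $H^4_\nr(G)$.

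It remains to see that $\Ch(\Gamma)$ maps onto $\Ch(G)$. As $\Gamma/\Gamma_W=G/G_W$, restriction carries transfers from $\Gamma_W$ to transfers from $G_W$. Conversely, let $\chi,\chi'$ be characters of a subgroup $H\subset G$, and write $HT=\Gamma_W$. They extend to $\Gamma_W$, because $T$ is central and characters of $H\cap T$ extend to $T$. By the projection formula, $\tr_H^G(c_1(\chi)c_1(\chi'))$ is $[G_W:H]$ times the restriction of the corresponding transfer from $\Gamma_W$ to $\Gamma$.
\end{proof}

Since $V$ is finite and $N_W/V=W\times T'$, we have
\[
H^*(BN_W,\Q)=\wedge^*F^*_\Q\otimes\Sym^*K^2_\Q .
\]
This algebra is independent of $W$. An element $\beta\in K^2$ gives two classes of degree two in it. We write $\beta$ for the one in $\wedge^2F_\Q^*$, and $t_\beta$ for the one in $\Sym^1K^2_\Q$. Let $z\mapsto z_0$ be the projection to $\wedge^*F^*_\Q$ which kills all $t_\beta$.

\begin{lemma}\label{lattice}
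Normalize the sign of $\beta\mapsto t_\beta$ suitably, and let $\beta_1,\dots,\beta_k$ be a basis of $K^2$.

$(1)$ The ring $A_W=H^*(BN_W)$ is torsion-free. It is the polynomial ring over $\wedge^*W^*$ on the classes $z_i=t_{\beta_i}+\beta_i$.

$(2)$ The image of $A^2_W$ under $z\mapsto z_0$ is $K^2+\wedge^2W^*=(S^2\cap\wedge^2W)^*$.

$(3)$ Let $u\in W$ and $L\subset W'\subset W\cap F_u$. The residue $A_W\to A_{W'}$ at $(u,0)$ is the contraction $\iota_u$ on the exterior factor.
\end{lemma}

\begin{proof}
Choose an integer $c$ with $2c\equiv1 \pmod{|V|}$. The cocycle $c\,u\wedge u'$ makes $W\times\wedge^2F_\R$ into a central extension of $N_W$ by $S^2$. Pushing this extension out along $\beta\in K^2$ gives a class $z(\beta)\in H^2(BN_W)$. It is additive in $\beta$ and restricts to $\pm c_1(\beta)$ on $BT$.

Suppose that $\beta\in\wedge^2F^*$. Then the push-out is the sum of the pull-backs of two extensions by $\Z$. One is $\R\to\R/\Z$, pulled back by the character $\beta$ of $T'$. The other is the extension of $W$ with cocycle $c\beta$, whose class is $\pm2c\beta$. After fixing signs, $z(\beta)=t_\beta+2c\beta$ in rational cohomology. By additivity this holds for all $\beta\in K^2$. As $(2c-1)\beta\in\wedge^2F^*$, the class $t_\beta+\beta$ is integral.

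The Leray--Hirsch theorem for $BT\to BN_W\to BW$ now gives (1), and (2) follows. Part (3) may be checked rationally on the abelian group $W\times T'$, where it is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{peyre} and Lemma \ref{descent}, we must compute $H^4_\nr(\Gamma)/\Ch(\Gamma)$. This group and the two summands in the theorem are finite of odd order. We may therefore tensor all cohomology groups and lattices with $\Z[1/2]$, and we do so without changing the notation. Write $A=A_F$.

\medskip
Step 1. The central extension $L\to N_W\to\Gamma_W$ gives a fibration $BN_W\to B\Gamma_W\to K(L,2)$ and a spectral sequence
\begin{equation}\label{ss}
E_2^{2i,j}=\Sym^iL^*\otimes A^j_W\ \Rightarrow\ H^{2i+j}(B\Gamma_W).
\end{equation}
Let $l_s$ and $y_s$ be dual bases of $L$ and $L^*$. Over the $2$-sphere corresponding to $l_s$, the Wang differential is the residue at $l_s$. By Lemma \ref{lattice}(3), up to sign,
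\[
d_2=\sum_s y_s\otimes\iota_{l_s}.
\]
Since $L$ spans $F_\Q$, the group $E_3^{0,*}$ is $A_W\cap\Sym^*K^2_\Q$. In particular $E_3^{0,3}=0$.

The map $\sigma(u,t)=(-u,t)$ is an automorphism of $N_W$ and of $\Gamma_W$. It acts on $E_2^{2i,j}$ by $(-1)^{i+j}$. Hence $d_4=0$, and $E_\infty=E_3$ in total degree at most $4$. Denoting the eigenspaces of $\sigma$ by superscripts $\pm$, we obtain
\begin{gather}
H^3(B\Gamma_W)=H^3(B\Gamma_W)^+=E_3^{2,1},\qquad H^4(B\Gamma_W)^-=E_3^{2,2},\label{e1}\\
0\to E_3^{4,0}\to H^4(B\Gamma_W)^+\to E_3^{0,4}\to0.\label{e2}
\end{gather}

\medskip
Step 2. We determine $\Ch(\Gamma)$. Let $\Pi\subset\Ch(\Gamma)$ be generated by products of two classes in $H^2(B\Gamma)$.

If $\beta\in K^2$ is integral on $\wedge^2W$, then $\chi_\beta(u,t)=\beta(t)$ is a $\sigma$-invariant character of $\Gamma_W$. Every character of $\Gamma_W$ is the sum of such a $\chi_\beta$ and a character of $W/L$, and the latter extends to $\Gamma$. By the projection formula, $\Ch(\Gamma)$ is generated by $\Pi$ and the classes
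\begin{equation}\label{tr}
\tr_{\Gamma_W}^\Gamma\bigl(c_1(\chi_\beta)c_1(\chi_{\beta'})\bigr).
\end{equation}
These classes are $\sigma$-invariant, so $\Ch(\Gamma)^-=\Pi^-$.

\medskip
Step 3. We show that $H^4(B\Gamma)^+/\Ch(\Gamma)^+\simeq R/R_\dec$.

View $Q\in\Sym^2K^2_\Q$ as a polynomial in the classes $t_{\beta_i}=z_i-\beta_i$. Let $w_i$ be the basis of $S^2$ dual to $\beta_i$. Taylor expansion gives
\[
Q=Q(z_1,\dots,z_k)-\sum_i(D_{w_i}Q)\,z_i+m(Q),
\]
where $D_{w_i}Q$ and $m(Q)$ are regarded as exterior forms. By Lemma \ref{lattice}(1), $Q$ lies in $A^4$ if and only if $Q\in R$. Thus $E_3^{0,4}=R$, and the map $H^4(B\Gamma)^+\to R$ is restriction to $BT$.

By \eqref{e2}, the kernel of this map is the image of $\Sym^2L^*$, which lies in $\Pi$. Since $T$ is central, the class \eqref{tr} restricts to $[F:W]\beta\beta'$. Elements of $\Pi$ restrict to sums of such elements with $W=F$. So the image of $\Ch(\Gamma)^+$ is $R_\dec$.

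\medskip
Step 4. Put $\Theta=\{\theta\in\wedge^3F^*_\Q:\iota_l\theta\in K^2\text{ for all }l\in L\}$. We show that
\[
H^4(B\Gamma)^-/\Ch(\Gamma)^-\simeq\Theta/K^3.
\]

An element of $E_2^{2,2}$ is a homomorphism $\varphi:L\to A^2$. It is a $d_2$-cycle if and only if $\iota_l\varphi(l)_0=0$ for all $l$. This says that the trilinear form $\varphi(l)_0(u,u')$ is alternating. Equivalently,
\[
\varphi(l)_0=\iota_l\theta\qquad(l\in L)
\]
for a unique $\theta\in\wedge^3F^*_\Q$. By Lemma \ref{lattice}(2) and the freeness of $L$, the forms $\theta$ arising in this way are exactly the elements of $\Theta$.

The cycles with $\theta=0$ form the subgroup $L^*\otimes E_3^{0,2}$. Its image in $E_3^{2,2}$ is $H^2(B\Gamma)^-\cdot H^2(B\Gamma)^+=\Pi^-$. The boundary of $z\in A^3$ is $l\mapsto\iota_lz$, which has $\theta=z_0$. By Lemma \ref{lattice}(1), these $z_0$ fill out $F^*\wedge K^2=K^3$. The claim follows from \eqref{e1} and Step 2.

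\medskip
Step 5. We compute the residues. As $T$ is connected, it suffices to consider the residues
\[
\partial_u:H^4(B\Gamma)\to H^3(B\Gamma_{F_u})
\]
at the elements $(u,0)$, $u\in F$.

The homomorphism $\Z\times\Gamma_{F_u}\to\Gamma$ is $\sigma$-equivariant if $\sigma$ acts on $\Z$ by $-1$. Hence $\partial_u$ interchanges the two eigenspaces. By \eqref{e1}, it kills $H^4(B\Gamma)^+$. So all of $R/R_\dec$ is unramified.

This homomorphism lifts to $\Z\times N_{F_u}\to N$, inducing the identity on $L$. Therefore $\partial_u$ is compatible with the spectral sequences \eqref{ss}, and on $E_2$ it is $1\otimes\iota_u$ up to sign. Let $\varphi$ and $\theta$ be as in Step 4. Up to sign, the residue of the class of $\varphi$ is represented in $E_2^{2,1}$ by
\[
l\longmapsto\iota_u\iota_l\theta=-\iota_l(\iota_u\theta).
\]
The boundaries in $E_2^{2,1}$ are the maps $l\mapsto\iota_lz_0$ with $z\in A^2_{F_u}$. A $2$-form is determined by its contractions with $L$. By Lemma \ref{lattice}(2), the residue therefore vanishes if and only if
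\[
\iota_u\theta\in(S^2\cap\wedge^2F_u)^*.
\]
For $u\in L$ this is the condition defining $\Theta$. Imposed for all $u\in F$, it says that $\theta\in K^3_{\max}$. The unramified part of $\Theta/K^3$ is thus $K^3_{\max}/K^3$.
\end{proof}

We next compare the formula with Theorem \ref{t11}. Assume that $U$ is an elementary abelian $p$-group, and write $U^*$ for its dual over $\F_p$. Let $\bar S^2$ be the kernel of $\wedge^2U\to V$. Peyre's spaces are
\[
\bar K^2=(\bar S^2)^\perp,\qquad \bar K^3=U^*\wedge\bar K^2,\qquad \bar S^3=(\bar K^3)^\perp,\qquad \bar K^d_{\max}=(\bar S^d_\dec)^\perp .
\]
Here $\bar S^d_\dec$ is spanned by the elements of $\bar S^d$ of the form $u\wedge w$ with $u\in U$. We add the spaces
\begin{gather*}
\bar P=\{\theta\in\wedge^3U^*:\iota_u\theta\in\bar K^2\text{ for all }u\in U\},\\
\bar R=\ker(\Sym^2\bar K^2\to\wedge^4U^*),\qquad
\bar R_\dec=\langle\omega^2:\omega\in\bar K^2,\ \omega\wedge\omega=0\rangle.
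\end{gather*}

\begin{theorem}\label{elem}
If $U$ is an elementary abelian $p$-group, then $R/R_\dec\simeq\bar R/\bar R_\dec$, and there is an exact sequence
\[
0\to\bar K^3_{\max}/\bar K^3\to K^3_{\max}/K^3\to\bar P.
\]
In particular, $\Hnr\simeq\bar K^3_{\max}/\bar K^3$ if $\bar P=0$ and $\bar R=\bar R_\dec$.
\end{theorem}

\begin{proof}
Take $L=pF$. For $d=2,3$, the lattice $K^d$ consists of the forms $\omega/p$, where $\omega$ is integral and reduces into $\bar K^d$.

\medskip
Step 1. We check that $S^3_\dec$ maps onto $\bar S^3_\dec$. Its image is spanned by the subspaces $u\wedge(\bar S^2\cap\wedge^2U_u)$, where $U_u=F_u/L$. These lie in $\bar S^3_\dec$.

Conversely, let $0\ne u\wedge w\in\bar S^3$. Choose $f\in U^*$ with $f(u)=1$. We may assume that $w\in\wedge^2\ker f$. Contracting with $f$ gives $w\in\bar S^2$. Contracting with any $f'$ that kills $u$ gives $\iota_{f'}w\in U_u$. Hence $w\in\wedge^2U_u$.

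\medskip
Step 2. If $\theta\in K^3_{\max}$, then $p\,\iota_u\theta\in K^2$ for all $u\in F$. So $p^2\theta$ is integral and reduces into $\bar P$. This defines the last map of the sequence. Its kernel consists of the classes with $p\theta$ integral, and by Step 1 it is $\bar K^3_{\max}/\bar K^3$.

\medskip
Step 3. Put $I=\Sym^2(\wedge^2F^*)$, so that $p^2\Sym^2K^2\subset I\subset R_\dec$. Choose a basis of $K^2$ adapted to the sublattice $\wedge^2F^*$. In this basis, the condition on the $D_wQ$ reads $Q\in p\Sym^2K^2+I$. Division by $p$ and reduction identify $(p\Sym^2K^2+I)/I$ with $\Sym^2\bar K^2$. The condition on $m(Q)$ then identifies $R/I$ with $\bar R$.

Modulo $I$, only the generators of $R_\dec$ with $[F:W]=p$ survive. They give the products $\omega\omega'$ of elements of $\bar K^2$ vanishing on a common hyperplane. A $2$-form $\omega$ vanishes on some hyperplane if and only if $\omega\wedge\omega=0$. By polarization, these products span $\bar R_\dec$.
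\end{proof}

\begin{proof}[Proof of Theorem \ref{apps}(1)]
Let $V$ be cyclic of order $n_1$. Choose a basis $\beta,s_1,s_2,\dots$ of $K^2$ such that $n_1\beta,s_1,s_2,\dots$ is a basis of $\wedge^2F^*$. By the normal form for alternating matrices, $F$ has a basis consisting of vectors $e_i,f_i$, and possibly others, in which
\[
\beta=\sum_i\lambda_i\,e_i^*\wedge f_i^*,\qquad\lambda_{i+1}\in\Z\lambda_i .
\]
The denominator of $\lambda_1$ is $n_1$. Let $n_2$ be that of $\lambda_2$, with $n_2=1$ if there is only one term.

\medskip
Step 1. The lattice $S^3$ consists of the trivectors whose contraction with $\beta$ lies in $F$. It is therefore generated by elements of two kinds:
\begin{itemize}
\item wedges of three basis vectors containing no pair $e_i,f_i$;
\item elements $b\wedge\sum k_i\,e_i\wedge f_i$, where $b$ is a basis vector not occurring in the sum and $\sum k_i\lambda_i\in\Z$.
\end{itemize}
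Both kinds lie in $S^3_\dec$. So $K^3_{\max}=K^3$.

\medskip
Step 2. Let $Q\in R$. By the condition on the $D_wQ$, we have $Q\equiv q\beta^2$ modulo $\Sym^2(\wedge^2F^*)\subset R_\dec$, with $n_1\mid q$. The condition on $m(Q)$ then gives $n_1n_2\mid q$. The form $n_2\beta$ is integral on the sublattice obtained by replacing $e_1$ with $(n_1/n_2)e_1$. Hence $n_1n_2\beta^2=(n_1/n_2)(n_2\beta)^2\in R_\dec$, and $R=R_\dec$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apps}(2)]
Take $F=\Z^3$. The image of $GL(F)$ in $GL(\wedge^2F)$ contains $SL(\wedge^2F)$, so we may choose the basis of $F$ such that
\[
S^2=\langle p^{a_1}e_2\wedge e_3,\ p^{a_2}e_3\wedge e_1,\ p^{a_3}e_1\wedge e_2\rangle .
\]
Identify $\wedge^3F$ with $\Z$. Then $S^3=p^{a_1}\Z$.

\medskip
Step 1. We show that $S^3_\dec=p^{a_1+h}\Z$. Note that $h\le a_3$. For $u=p^he_1$ we have $F_u=\langle e_1,p^{a_3-h}e_2,p^{a_2-h}e_3\rangle$. Since $a_1\ge a_2+a_3-2h$, the element $p^{a_1}e_2\wedge e_3$ lies in $S^2\cap\wedge^2F_u$. So $p^{a_1+h}\in S^3_\dec$.

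Conversely, let $u=ku_0\neq0$ with $u_0$ primitive. Let $w\in S^2\cap\wedge^2F_u$, and assume that $c=u_0\wedge w\ne0$. As $u_0\in F_u$, the number $|\gamma(u\wedge F)|=[F:F_u]$ divides $c$. The group $V/\gamma(u\wedge F)$ is a quotient of $\wedge^2F/(u\wedge F+\Z w)$, which has order $k^2|c|$. Hence $|V|=p^{a_1+a_2+a_3}$ divides $(kc)^2=(u\wedge w)^2$. Also $p^{a_1}$ divides $u\wedge w$, because $u\wedge w\in S^3$. Therefore $p^{a_1+h}$ divides $u\wedge w$.

\medskip
Step 2. We show that $R=R_\dec$. Let $\beta_1,\beta_2,\beta_3$ be dual to the displayed basis of $S^2$. The condition on the $D_wQ$ shows that $R$ lies in the span of the $p^{a_i}\beta_i\beta_j$ with $i\le j$.

Every $\beta\in K^2$ has rank at most two. So if $d\beta$ is integral, then $\beta$ is integral on a sublattice of index $d$, and $d\beta^2\in R_\dec$. Apply this with $d=p^{a_i}$ to $\beta_i$, $\beta_j$ and $\beta_i+\beta_j$. We get $2R\subset R_\dec$, and $R/R_\dec$ has odd order.
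\end{proof}

\section{Further remarks}

When $U\simeq\F_p^4$, the answer can be read off from a single quadratic form. Fix an isomorphism $\wedge^4U^*\simeq\F_p$, and let $q(\omega)=\omega\wedge\omega$ on $\bar K^2$. Put $r=\dim\bar K^2$, and define
\[
\varepsilon=\begin{cases}
r-1&\text{if $q$ has rank $1$},\\
2r-2&\text{if $q$ has rank $2$ and is irreducible over $\F_p$},\\
1&\text{if $q$ has rank $3$ and $p=3$},\\
0&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{four}
Let $p$ be odd, and let $G$ be a $p$-group of class two with $U\simeq\F_p^4$. Then $\Hnr\simeq(\Z/p)^{\nu+\varepsilon}$, where $\nu=\dim\{u\in U:u\wedge\bar S^2=0\}$.
\end{prop}

\begin{proof}
Step 1. We show that $K^3_{\max}/K^3\simeq(\Z/p)^\nu$. In dimension four every trivector is decomposable, so $\bar K^3_{\max}=\bar K^3$. A non-zero $\theta\in\wedge^3U^*$ is a volume form on some $U/\langle u\rangle$. It lies in $\bar P$ if and only if $\wedge^2(U/\langle u\rangle)^*\subset\bar K^2$, that is, $u\wedge\bar S^2=0$. Thus $\dim\bar P=\nu$.

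For such a $\theta$, lift $U\to U/\langle u\rangle$ to a surjection $F\to F'=\Z^3$. It sends $S^2$ into $p\wedge^2F'$. So it sends $S^3_\dec$ into the corresponding lattice for the pair $(F',p\wedge^2F')$. That lattice is $p^2\wedge^3F'$, by Step 1 of the proof of Theorem \ref{apps}(2). Hence the volume form of $F'$ divided by $p^2$ belongs to $K^3_{\max}$. It maps to a non-zero multiple of $\theta$, so the last map in Theorem \ref{elem} is surjective.

\medskip
Step 2. The dual of $\bar R/\bar R_\dec$ is the space of quadratic forms on $\bar K^2$ vanishing at all zeros of $q$, modulo $\F_pq$. We show that it has dimension $\varepsilon$.

If $q=0$, this space is zero. If $q$ has rank $1$, or is irreducible of rank $2$, its zeros form a subspace of codimension $1$ or $2$. The dimension is then $r-1$ or $(2r-1)-1$ respectively.

In all other cases $q=xy+q_0(z)$ in suitable coordinates $(x,y,z)$. Modulo $q$, a form vanishing at $(1,0,0)$ and $(0,1,0)$ can be written uniquely as
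\[
f=x\ell(z)+y\ell'(z)+f_0(z).
\]
Suppose that $f$ vanishes at all zeros of $q$. Evaluating at $(1,-q_0(z),\pm z)$ gives $f_0=0$ and $\ell(z)=q_0(z)\ell'(z)$ for all $z$.

If $f\ne0$, then $\ell'\ne0$ and $\ell=c\ell'$ for a constant $c$. So $q_0(z)=c$ whenever $\ell'(z)\ne0$. Restricting to the affine hyperplane $\ell'=1$ gives $q_0=c\ell'^2$. If $c=0$, all points $(0,1,z)$ are zeros of $q$, which contradicts $\ell'\neq0$. So $c\ne0$, and every non-zero square in $\F_p$ equals $1$. Thus $p=3$, the form $q$ has rank $3$, and $f=\ell'(z)(cx+y)$ is determined up to a scalar. In that case this form does vanish at all zeros of $q$.
\end{proof}

The next proposition contains Theorem \ref{apps}(3).

\begin{prop}
Let $p$ be odd, and let $G$ be a $p$-group of class two with $|G|\le p^6$. Then $\Hnr\ne0$ if and only if $|G|=p^6$ and one of the following holds:

$(a)$ $U\simeq V\simeq\F_p^3$;

$(b)$ $U\simeq\F_p^4$, $V\simeq\F_p^2$, and $q$ has rank $1$;

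$(c)$ $U\simeq\F_p^4$, $V\simeq\F_p^2$, and $q$ is anisotropic.

\noindent The group $\Hnr$ is then $\Z/p$, $\Z/p$ and $(\Z/p)^2$ respectively. Each case occurs for a group of exponent $p$ with $\Br_\nr(\C(G))=0$.
\end{prop}

\begin{proof}
By Theorem \ref{apps}(1) we may assume that $V$ is not cyclic. Then $G$ needs at least three generators. If three suffice, then $|V|\le p^3$, and Theorem \ref{apps}(2) leaves only case (a). Otherwise $U\simeq\F_p^4$ and $V\simeq\F_p^2$. Here $\dim\bar S^2=4$, so $\nu=0$, and Proposition \ref{four} gives (b) and (c).

Case (a) is realized by the free group of class two and exponent $p$ on three generators. Cases (b) and (c) are realized by the groups of upper unitriangular $3\times3$ matrices over $\F_p[x]/(x^2)$ and over $\F_{p^2}$.

In case (a), $\bar S^2=0$. In cases (b) and (c), the form $w\wedge w$ on $\bar S^2$ has a radical of the same dimension as that of $q$, so its rank is $3$ or $4$. It therefore contains a hyperbolic plane, and $\bar S^2$ is spanned by isotropic vectors, which are decomposable. Theorem \ref{t11} gives $\Br_\nr(\C(G))=0$ for all three groups.
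\end{proof}

In all three cases $\bar K^3_{\max}/\bar K^3=0$, so Theorem \ref{t11} does not detect these examples. We finish with three groups from \cite{HKY1}. Write $[ij]$ for $u_i^*\wedge u_j^*$.

\begin{prop}
For the groups of order $p^7$ in \cite[Propositions 3.2 and 3.3]{HKY1}, the group $\Hnr$ is $(\Z/p)^2$ and $(\Z/p)^4$ respectively. For the group of order $p^9$ in \cite[Theorem 2.4]{HKY1}, it is $\Z/p$.
\end{prop}

\begin{proof}
Case 1. For the first group, $\bar K^2$ has the basis
\[
[12],\qquad [13]+[24],\qquad [14].
\]
In the corresponding coordinates $(x,y,z)$, the form $q$ is a non-zero multiple of $y^2$. So $\varepsilon=2$. If $u\wedge\bar S^2=0$ for some $u\ne0$, then $\bar K^2=\wedge^2(U/\langle u\rangle)^*$ by dimension, and $q=0$. Hence $\nu=0$.

\medskip
Case 2. For the second group, $\bar K^2$ has the basis
\[
[12],\qquad [13]+[24],\qquad [23]-b[14]-a[24],
\]
where $X^2+aX+b$ is irreducible. Now $q$ is a non-zero multiple of $y^2-ayz+bz^2$. So $\varepsilon=4$, and $\nu=0$ as before.

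\medskip
Case 3. For the group of order $p^9$, the space $\bar K^2$ has the basis
\[
f_1=[12]+[34],\qquad f_2=[14]+[25]+[36],\qquad f_3=[35]+[46].
\]
The six products $f_i\wedge f_j$ with $i\le j$ are non-zero and involve disjoint sets of monomials. So $\bar R=0$.

The contractions of a non-zero $3$-form span a space of dimension at least three. The dimension is three only if the form is decomposable, and then all its contractions have rank at most two. As $f_1$ has rank four, $\bar P=0$. By Theorem \ref{elem}, $\Hnr\simeq\bar K^3_{\max}/\bar K^3$. This space has dimension one by the proof of \cite[Theorem 2.4]{HKY1}.
\end{proof}

\begin{remark}
For an extraspecial group $G$ of odd order, $\Br_\nr(\C(G))=0$ by \cite{KK}, and $\Hnr=0$ by Theorem \ref{apps}(1). This answers the cohomological question following \cite[Proposition 3.1]{HKY1} for odd $p$. The rationality question posed there is not settled by our method.
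\end{remark}

\end{document}
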